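\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fd{\mathfrak{d}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cI{\mathcal{I}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\s{\mathsf{s}}
\newcommand\p{\mathsf{p}}
\newcommand\qq[1]{[\![#1]\!]}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\onetoone{\stackrel{1:1}{\longleftrightarrow}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Irr{Irr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
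\numberwithin{equation}{section}

\begin{document}

\title[The Hecke--Clifford superalgebra with arbitrary parameters]
{Cellular theory of the Hecke--Clifford superalgebra with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori classified the simple modules of the Hecke--Clifford superalgebra $H^c_n(a;q)$ over a commutative ring $\kk$, assuming that $q$ is invertible. We remove this assumption. Partitions have to be replaced by compositions, and we find the exact relations, over $\ZZ[a,q]$, of the superalgebra attached to each composition. This also classifies the simple modules of the queer $q$-Schur superalgebra for all $\kk$, $a$ and $q$. For the Iwahori--Hecke algebra we determine the $\kk$-module structure of all Specht modules and their weight spaces. They are direct sums of copies of $\kk$ and of modules $\kk/q^h\kk$, with exponents given by areas of Dyck paths. A special case proves a conjecture of Mori.
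\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to extend the cellular classification of the simple modules over the Hecke--Clifford superalgebra to every base ring and every value of the parameters. The framework is due to Mori~\cite{Mori}, who adapted the cellular algebras of Graham and Lehrer~\cite{GL} to superalgebras. We recall it first for the Iwahori--Hecke algebra $H_n=H_n(q)$.

Fix a commutative ring $\kk$ and elements $a,q\in\kk$. Put $[k]=1+q+\dots+q^{k-1}$ and $\qq{k}=1+q^2+\dots+q^{2k-2}$. A \emph{composition} $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$ has positive parts, and we set $\lambda_i=0$ for $i>r$. We write $\le$ for the dominance order, which compares partial sums. Let $m_\lambda=\sum_{w\in\fS_\lambda}T_w$ and $M_\lambda=H_nm_\lambda$. Define $S_{\lambda;\mu}$ as the quotient of $\Hom_{H_n}(M_\mu,M_\lambda)$ by the span of the maps that factor through some $M_\nu$ with $\nu>\lambda$. The \emph{Specht module} is $S_\lambda=S_{\lambda;(1^n)}$.

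For invertible $q$, the module $S_{\lambda;\mu}$ is free on the semistandard tableaux, and it vanishes unless $\lambda$ is a partition (\cite{Murphy}, \cite[\S5.8]{Mori}). Both statements fail for general $q$. In \cite[\S5.6]{Mori} Mori asks for the structure of $S_{\lambda;\mu}$, and conjectures that $S_{\lambda;\lambda}$ is always $\kk$ or $\kk/q^h\kk$ for some $h$ depending on $\lambda$. The answer involves the following statistic.

\begin{definition}
Let $w$ be a word in the letters $1,\dots,r$ and let $1\le i<r$. Reading $w$ from the left, draw a path that starts at height $0$, rises by one at each letter $i$ and falls by one at each letter $i+1$. If the path reaches $-1$, let $h_i(w)$ be the sum of the heights attained by the rising steps before this first happens. Otherwise let $h_i(w)=\infty$. Put $h(w)=\min_ih_i(w)$, with $h(w)=\infty$ if $r=1$.
\end{definition}

Let $W(\lambda,\mu)$ be the set of words that contain each letter $i$ exactly $\lambda_i$ times and decrease weakly on each of the consecutive blocks of lengths $\mu_1,\mu_2,\dots$. These words encode the tableaux of shape $\lambda$ and weight $\mu$ with weakly increasing rows: the $j$-th block lists the rows in which $j$ occurs. We use the conventions $q^0=1$ and $q^\infty=0$.

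\begin{theorem}\label{thm:specht}
For all $\kk$ and $q$ there is an isomorphism of $\kk$-modules
\[S_{\lambda;\mu}\simeq\bigoplus_{w\in W(\lambda,\mu)}\kk/q^{h(w)}\kk.\]
In particular Mori's conjecture holds: $S_{\lambda;\lambda}\simeq\kk$ if $\lambda$ is a partition, and otherwise
\[S_{\lambda;\lambda}\simeq\kk/q^{h}\kk,\qquad h=\min\Bigl\{\tbinom{\lambda_i+1}{2}\Bigm|\lambda_i<\lambda_{i+1}\Bigr\}.\]
\end{theorem}

\begin{example}
For $\lambda=(2,3)$ the words with $h(w)>0$ are $12212$, $12221$, $12122$ and $11222$. Hence $S_{(2,3)}\simeq(\kk/q\kk)^2\oplus\kk/q^2\kk\oplus\kk/q^3\kk$. Torsion occurs for partitions as well, since $S_{(2,2)}\simeq\kk^2\oplus\kk/q\kk$. In general $h(w)=\infty$ means that the tableau is semistandard, and $h(w)>0$ means that its first column increases strictly. So at $q=0$ the rank of $S_{\lambda;\mu}$ counts the immaculate tableaux of Berg, Bergeron, Saliola, Serrano and Zabrocki~\cite{BBSSZ}.
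\end{example}

We turn to the Hecke--Clifford superalgebra $H^c_n=H^c_n(a;q)$ of Olshanski~\cite{Olshanski}. Its simple modules in the modular case were classified by Brundan and Kleshchev~\cite{BK01,BK02} and by Tsuchioka~\cite{Tsuchioka}. Mori's main theorem gives a classification over any commutative ring in which $q$ is invertible. Invertibility is also assumed in the recent work of Li and Shi~\cite{LiShi} on generalized cellular bases and of Chen and Wan~\cite{ChenWan} on roots of unity. The value $q=0$ has been studied separately. Norton~\cite{Norton} treated $H_n(0)$, and Bergeron, Hivert and Thibon~\cite[Theorem~5.7]{BHT} labelled the complex simple modules of $H^c_n(-1;0)$ by peak compositions; see also \cite{Li,Searles}.

In the cellular method, simple modules come from those of a superalgebra $S^c_{\lambda;\lambda}$, the analogue of $S_{\lambda;\lambda}$. To describe it, let $\Gamma_\lambda$ be the Clifford superalgebra on odd anticommuting generators $\gamma_1,\dots,\gamma_r$ with $\gamma_i^2=a\qq{\lambda_i}$. Let $\Theta_\lambda\subset\Gamma_\lambda$ be the two-sided ideal generated by
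\[q^{\binom{\lambda_i}{2}}(\gamma_i-\gamma_{i+1})\quad\text{for }\lambda_i\le\lambda_{i+1},
\qquad\qquad q^{\binom{\lambda_i+1}{2}}\quad\text{for }\lambda_i<\lambda_{i+1},\]
where $1\le i<r$. As in \cite{Mori}, let $K_k\subset\kk$ be the ideal generated by the polynomials $(a(q-1)/[2])^j[k]!$ for $0\le j\le k/2$. Thus $K_0=\kk$ and $K_{-1}=0$. Put $\ell_i=\max(\lambda_i-\lambda_{i+1},0)$ and
\[\fd_\lambda=\prod_{i=1}^r\bigl(K_{\ell_i}+2a\qq{\lambda_i}K_{\ell_i-1}\bigr)\subset\kk.\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\kk$ be any commutative ring and let $a,q\in\kk$ be arbitrary. Then $S^c_{\lambda;\lambda}\simeq\Gamma_\lambda/\Theta_\lambda$ for every composition $\lambda$, and there is a bijection
\[\Irr(H^c_n)\onetoone\bigsqcup_{\lambda\colon\textup{composition of }n}
\{E\in\Irr(\Gamma_\lambda/\Theta_\lambda)\mid\fd_\lambda E\ne0\}.\]
\end{theorem}

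If $q$ is invertible, only partitions contribute and we recover Mori's main theorem, with the scalar ideal $\fd_\lambda$ in place of his ideal $\Delta_\lambda\subset\Gamma_\lambda$. For $q=0$ we recover the peak compositions, now over any field with $2a\ne0$. The exponents in $\Theta_\lambda$ cannot be seen in either case. Theorem~\ref{thm:schur} gives the corresponding classification for the queer $q$-Schur superalgebra.

Mori's computation of $S^c_{\lambda;\lambda}$ rests on a category in non-integral rank, which is quoted in \cite[\S6.7]{Mori} from unpublished work. We keep his idea of removing the first row, but a count of ranks replaces that category. We do not determine the supermodules $S^c_{\lambda;\mu}$ for general $\mu$, nor the more general quotients $M^{(\nu)}_{\lambda;\mu}$ that are also mentioned in \cite[\S5.6]{Mori}.

Section~\ref{sec:basics} sets up the rules of computation. Section~\ref{sec:specht} deals with the Iwahori--Hecke algebra and proves Theorem~\ref{thm:specht}. Section~\ref{sec:super}, which is independent of Section~\ref{sec:specht}, proves Theorem~\ref{thm:main}.

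\section{Basics on parabolic supermodules}\label{sec:basics}

Modules and ideals over a superalgebra are $\ZZ/2\ZZ$-graded, and $\Irr$ denotes the set of simple modules up to even isomorphism. We write $\Pi$ for the parity change.

\subsection{The superalgebras}

The algebra $H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. Let $C_n$ be the Clifford superalgebra on odd anticommuting generators $c_1,\dots,c_n$ with $c_i^2=a$. Then $H^c_n$ is generated by $H_n$ and $C_n$ subject to
\[T_ic_i=c_{i+1}T_i,\qquad(T_i-q+1)c_{i+1}=c_i(T_i-q+1),\qquad T_ic_j=c_jT_i\quad(j\ne i,i+1).\]
Multiplication identifies $H^c_n$ with $H_n\otimes C_n$ and with $C_n\otimes H_n$. We need the following computation.

\begin{lemma}[{\cite[\S6.2, \S6.9]{Mori}}]\label{lem:gamma}
For $k\ge1$ we have
\[(c_1+qc_2+\dots+q^{k-1}c_k)\,m_{(k)}=m_{(k)}\,(q^{k-1}c_1+\dots+qc_{k-1}+c_k).\]
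If $\gamma$ denotes this element, then $m_{(k)}C_km_{(k)}=K_km_{(k)}+K_{k-1}\gamma$. Moreover $a\qq{k}K_{k-1}\subset K_k\subset K_{k-1}$.
\end{lemma}

Over $\ZZ[a,q]$ put $\cA(\mu,\lambda)=m_\mu H^c_n\cap H^c_nm_\lambda$. Over any other ring define it by base change. This is the module $M^c_{\lambda;\mu}$ of \cite{Mori}. There is a product
\[\cA(\mu,\nu)\times\cA(\nu,\lambda)\to\cA(\mu,\lambda),\qquad(xm_\nu,m_\nu y)\mapsto xm_\nu y,\]
which we write by juxtaposition. Such a product is said to \emph{pass through} $\nu$. The sum $\cA_n=\bigoplus_{\mu,\lambda}\cA(\mu,\lambda)$ is a superalgebra with orthogonal idempotents $1_\lambda=m_\lambda$, and $H^c_n=1_{(1^n)}\cA_n1_{(1^n)}$. The inclusions $H^c_k\otimes H^c_l\subset H^c_{k+l}$ give an operation $x\otimes y$, which concatenates compositions and obeys the sign rule.

Sequences with zero terms will also be used as labels. They stand for the composition left after deleting the zeros. The \emph{queer $q$-Schur superalgebra} $\cS^c_{r,n}$ is the sum of the $\cA(\mu,\lambda)$ over all sequences $\mu,\lambda$ of $r$ non-negative integers with sum $n$.

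Let $\cA^{>\lambda}\subset\cA_n$ be the ideal generated by the $1_\nu$ with $\nu>\lambda$, and put
\[S^c_{\lambda;\mu}=1_\mu(\cA_n/\cA^{>\lambda})1_\lambda.\]
Placing $\gamma$ on the $i$-th part gives an element $\gamma_i\in\cA(\lambda,\lambda)$, and these elements generate a copy of $\Gamma_\lambda$. On a zero part we set $\gamma=0$. A \emph{monomial} of $\Gamma_\lambda$ is an ordered product of distinct generators.

\subsection{Splits, merges and crossings}

The rules in this subsection are familiar from the calculus of webs \cite{CKM,BDK}. We state them in a form that does not involve $q^{-1}$.

If $\nu$ refines $\lambda$, then $m_\lambda$ defines a \emph{split} $\s\in\cA(\lambda,\nu)$ and a \emph{merge} $\p\in\cA(\nu,\lambda)$. Products of splits are splits, and likewise for merges. For $\nu=(k,l)$ and $\lambda=(k+l)$, the definitions and Lemma~\ref{lem:gamma} give
\begin{equation}\label{eq:sp}
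\s\p=\qbinom{k+l}{k},\qquad\p\gamma=(\gamma_1+q^k\gamma_2)\p,\qquad\gamma\s=\s(q^l\gamma_1+\gamma_2).
\end{equation}

If a permutation $d$ rearranges the blocks of $\nu$ into those of $\nu^*$, keeping the order inside each block, then $T_dm_\nu\in\cA(\nu^*,\nu)$ is called a \emph{crossing}. A product of crossings is a crossing when no two blocks are exchanged twice, because lengths then add. For the crossings $\sigma\in\cA((\beta,\alpha),(\alpha,\beta))$ which exchange two compositions, the braid relations and $T_ic_i=c_{i+1}T_i$ give
\begin{equation}\label{eq:slide}
\sigma(x\otimes y)=(y\otimes x)\sigma\qquad\text{if $y$ lies in the Iwahori--Hecke algebra.}
\end{equation}
Thus splits and merges can be moved through any crossing, and $\gamma$ can be moved when it is in the position of $x$.

Let $A$ be a matrix of non-negative integers with row sums $\lambda$ and column sums $\mu$. Let $\nu$ and $\nu^*$ list its entries by rows and by columns, and let $\sigma_A\in\cA(\nu^*,\nu)$ be the corresponding crossing. For $\xi\in\Gamma_\nu$ put
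\[[A,\xi]=\s\,\sigma_A\,\xi\,\p\in\cA(\mu,\lambda).\]

\begin{proposition}[{\cite[\S6.4]{Mori}; see also \cite[\S5]{DuWan}}]\label{prop:basis}
The elements $[A,\xi]$, with $\xi$ a monomial, form a basis of $\cA(\mu,\lambda)$.
\end{proposition}

In \cite{Mori} the pair $(A,\xi)$ is written as a circled tableau. The element $[A,1]$ is the sum of the $T_w$ over the double coset labelled by $A$.

\subsection{Decomposing a matrix}

Let $\beta$ be a composition. Let $\delta$ be a sequence with $0\le\delta_i\le\beta_i$ and sum $|\delta|=k$, and let $\xi$ be a monomial of $\Gamma_\delta$. We denote by
\[Y_{\delta,\xi}\in\cA((k,\beta-\delta),\beta),\qquad X_{\delta,\xi}\in\cA(\beta,(k,\beta-\delta))\]
the basis elements of the matrix $(\delta\mid\operatorname{diag}(\beta-\delta))$ and of its transpose, with $\xi$ placed on the entries of $\delta$.

For $z\in\Gamma_{(i)}$ we also put
\[\tau(z)=(\s\otimes1_{(u)})(z\otimes\sigma)(\p\otimes1_{(v)})\in\cA((i+v,u),(i+u,v)),\qquad\tau=\tau(1).\]
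Its matrix is $\left(\begin{smallmatrix}i&u\\v&0\end{smallmatrix}\right)$, with $z$ on the entry $i$. By \eqref{eq:sp} and \eqref{eq:slide},
\begin{equation}\label{eq:tau}
\tau(\gamma)=\tau\gamma_1-q^i\gamma_2\tau.
\end{equation}
For $i=0$ the left side is zero.

\begin{lemma}\label{lem:factor}
Let $[A,\zeta]$ be a basis element.
\begin{enumerate}
\item Cut $(A,\zeta)$ into its first column $(\delta,\xi)$ and the rest $(A',\xi')$. Then $[A,\zeta]=\pm(1\otimes[A',\xi'])\,Y_{\delta,\xi}$.
\item Cut $(A,\zeta)$ into its first row $(\delta,\xi)$ and the rest $(A',\xi')$. Then $[A,\zeta]=\pm X_{\delta,\xi}\,(1\otimes[A',\xi'])$.
\item Let $l$ and $m$ be the sums of the first column and the first row. Let $i=A_{11}$, and let $z\in\{1,\gamma\}$ be the factor of $\zeta$ on this entry. Then, for some $x$ and $y$,
\[[A,\zeta]=(1_{(l)}\otimes x)(\tau(z)\otimes1)(1_{(m)}\otimes y),\qquad\tau(z)\in\cA((l,m-i),(m,l-i)).\]
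\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $Y_{\delta,\xi}$ the block $\beta_i-\delta_i$ crosses only the blocks $\delta_j$ with $j>i$, and it is then in the position of $x$ in \eqref{eq:slide}. So the monomial and the merge in $[A',\xi']$ can be moved to the right of these crossings. We obtain a split, a product of crossings, a monomial and a merge, in this order. No two blocks cross twice, so the product of crossings is $\sigma_A$.

(2) Move the split in $[A',\xi']$ to the left of the crossings of $X_{\delta,\xi}$ and conclude in the same way.

(3) Apply (1), and then apply (2) to the factor $Y_{\delta,\xi}$. Its first row is $(i,m-i,0,\dots,0)$, and the corresponding element $X$ is $\tau(z)\otimes1$.
\end{proof}

The next identity is a form of the usual expression of a crossing as an alternating sum of ladders; compare \cite{CKM} and \cite[\S5.7]{Mori}.

\begin{lemma}\label{lem:ladder}
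Let $l+u=m+v$. For $0\le f\le\min(u,v)$ put
\[L_f=(1_{(l)}\otimes\s)(\p\s\otimes1_{(f)})(1_{(m)}\otimes\p)\in\cA((l,u),(m,v)),\]
where $\p\s\in\cA((l,u-f),(m,v-f))$ passes through $(l+u-f)$. Then
\[\sum_f(-1)^fq^{\binom f2}L_f=\begin{cases}\tau&\text{if }v\le l,\\0&\text{if }v>l.\end{cases}\]
\end{lemma}

\begin{proof}
Let $t_e=[A,1]\in\cA((l,u),(m,v))$ for the matrix with $A_{22}=e$, and let $t_e=0$ if there is no such matrix. The right side of the formula is $t_0$. The element $\p\s=m_{(l+u-f)}$ is the sum of all double coset sums in $\cA((l,u-f),(m,v-f))$. By the first relation of \eqref{eq:sp}, the one with lower right entry $e-f$ contributes $\qbinom eft_e$ to $L_f$. Hence $L_f=\sum_e\qbinom eft_e$. Finally $\sum_f(-1)^fq^{\binom f2}\qbinom ef=0$ for $e>0$, by the $q$-binomial theorem.
\end{proof}

\section{Specht modules over the Iwahori--Hecke algebra}\label{sec:specht}

We first work over $R=\ZZ[[q]]$, in which $[k]$ is invertible for all $k\ge1$. The passage to other rings is made at the end of the section.

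\subsection{Combinatorics on words}

Fix $r$. Let $V_n$ be the free $R$-module on the words of length $n$ in $1,\dots,r$, and extend concatenation bilinearly. Write $s_t$ for the transposition $(t,t+1)$ of positions. Then $H_n$ acts by
\[T_tw=\begin{cases}s_tw&\text{if }w_t<w_{t+1},\\qw&\text{if }w_t=w_{t+1},\\q\,s_tw+(q-1)w&\text{if }w_t>w_{t+1}.\end{cases}\]
The words of content $\lambda$ span a copy of $M_\lambda$, in which the weakly increasing word corresponds to $m_\lambda$.

For $1\le i<r$, let $F_iw$ be the sum over all ways of changing one letter $i$ of $w$ into $i+1$. Each term has coefficient $q^e$, where $e$ is the number of letters $i+1$ to the left of the changed letter. A check on two adjacent letters shows that $F_i$ commutes with $H_n$.

Write $i'=i+1$, and let $N_j(w)$ be the number of letters of $w$ that are at most $j$. Induction on $k$ gives
\begin{align}
F_i^k(i\,w)&=i\,F_i^kw+[k]\,i'\,F_i^{k-1}w,\qquad F_i^k(i'\,w)=q^k\,i'\,F_i^kw,\label{eq:left}\\
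F_i^k(w\,i)&=(F_i^kw)\,i+[k]\,q^{N_{i'}(w)-N_i(w)}(F_i^{k-1}w)\,i'.\label{eq:right}
\end{align}
In the remaining cases $F_i^k(j\,w)=j\,F_i^kw$ and $F_i^k(w\,j)=(F_i^kw)\,j$.

The elements $\bar T_t=T_t-q+1$ satisfy the braid relations and $T_t\bar T_t=q$. Define $\bar T_d$ for $d\in\fS_n$ by a reduced word. For a word $w$, let $w^\circ$ be its weakly increasing rearrangement, and let $d(w)$ be the shortest permutation taking $w^\circ$ to $w$. Put $g_w=\bar T_{d(w)}w^\circ$. Then
\begin{equation}\label{eq:g}
\bar T_tg_w=g_{s_tw}\ \text{ if }w_t<w_{t+1},\qquad T_tg_w\equiv0\pmod q\ \text{ if }w_t\ge w_{t+1}.
\end{equation}
Indeed, if $w_t<w_{t+1}$ then $d(s_tw)=s_td(w)$ and the lengths add. If $w_t>w_{t+1}$ it follows that $T_tg_w=qg_{s_tw}$. If $w_t=w_{t+1}$, then $s_td(w)=d(w)s_{u}$ for a simple transposition $s_u$ fixing $w^\circ$, so $\bar T_tg_w=g_w$.

Over $R[q^{-1}]$ define operators
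\[\Omega(w\,j)=q^{-N_j(w)}\,j\,w,\qquad U=\Omega\,T_{n-1}\dotsm T_1.\]

\begin{lemma}\label{lem:U}
For each letter $j$ and each word $w$ of length $n-1$,
\[U(j\,w)\in j\,w+\sum_{l<j}l\,V_{n-1},\qquad Ug_{jw}=j\,g_w.\]
In particular $U$ is an automorphism of $V_n$ that preserves contents.
\end{lemma}

\begin{proof}
Applying $T_1,T_2,\dots$ in turn carries a letter to the right. When the carried letter $c$ meets a letter $b$, there are at most two terms. In the first, $c$ moves on and leaves $b$ behind, with coefficient $q$ if $b\le c$ and $1$ otherwise. The second occurs if $b<c$; then $b$ moves on and leaves $c$ behind, with coefficient $q-1$. The carried letter never increases. If it ends as $l$, then every letter at most $l$ that was left behind has contributed a factor $q$. The only term with $l=j$ is $q^{N_j(w)}w\,j$. This proves the first formula.

For the second let $N=N_j(w)$. Since $\bar T_t$ fixes a word with equal letters in positions $t$ and $t+1$, we have
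$g_{jw}=(1\otimes\bar T_{d(w)})\bar T_1\dotsm\bar T_N(jw)^\circ$.
The braid relations give $T_{n-1}\dotsm T_1(1\otimes x)=(x\otimes1)T_{n-1}\dotsm T_1$ for $x\in H_{n-1}$. Hence
\[T_{n-1}\dotsm T_1g_{jw}=q^N(\bar T_{d(w)}\otimes1)T_{n-1}\dotsm T_{N+1}(jw)^\circ=q^Ng_w\,j.\qedhere\]
\end{proof}

\subsection{Removing the first letter}

For distinct non-negative integers $b=(b_1,\dots,b_r)$ put $Z_b(j\,w)=q^{b_j}j\,w$. We shall decompose $V_n$ under $Z_bU$. This operator is modelled on a Bernstein generator of the affine Hecke algebra acting on a standard module. The next lemma is inspired by the functor of Arakawa and Suzuki~\cite{AS} and by the dynamical Weyl group~\cite{EV}. What we need is that the decomposition exists over $R$.

\begin{lemma}\label{lem:eigen}
For each $j$ and $v\in V_{n-1}$ there is a unique $\iota_j(v)\in j\,v+\sum_{l<j}l\,V_{n-1}$ on which $Z_bU$ acts by $q^{b_j}$. We have $V_n=\bigoplus_j\iota_j(V_{n-1})$, and the following hold.
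\begin{enumerate}
\item If $b_1<\dots<b_r$, then $\iota_j(v)\equiv U^{-1}(j\,v)\pmod q$.
\item If $b_{i+1}-b_i=k>0$, then
\[F_i^kV_n=\iota_i(q^kF_i^{k+1}V_{n-1})\oplus\iota_{i+1}(F_i^{k-1}V_{n-1})\oplus\bigoplus_{j\ne i,i+1}\iota_j(F_i^kV_{n-1}).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write elements of $V_n$ as $\sum_ll\,v_l$, and write $U$ as a unitriangular matrix $(u_{lt})$. The eigenvalue equation reads
\[(q^{b_j-b_l}-1)v_l=\sum_{t>l}u_{lt}v_t\qquad(1\le l\le r).\]
Now $(q^c-1)^{-1}\in R$ for every integer $c\ne0$. So $v_l=0$ for $l>j$, the component $v_j$ is arbitrary, and it determines $v_l\in V_{n-1}$ for $l<j$. This gives $\iota_j$ and the direct sum. It also shows that every eigenvector for $q^{b_j}$ equals $\iota_j$ of its $j$-th component.

(1) For $l<j$ the $l$-th component of $U\iota_j(v)$ is $q^{b_j-b_l}v_l$, which is divisible by $q$.

(2) Let $b'$ be obtained by exchanging $b_i$ and $b_{i+1}$, and let $\iota'_j$ be the corresponding maps. We claim that $Z_b\Omega F_i^k=F_i^kZ_{b'}\Omega$. Note that $F_i$ lowers $N_i$ by one and preserves the other $N_j$. The claim is thus clear on $w\,j$ for $j\ne i,i'$. By \eqref{eq:left} and \eqref{eq:right}, both sides send $w\,i'$ to $q^{b_{i+1}-N_{i'}(w)}\,i'\,F_i^kw$, and both send $w\,i$ to
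\[q^{b_{i+1}-N_i(w)}\bigl(i\,F_i^kw+[k]\,i'\,F_i^{k-1}w\bigr).\]
Since $F_i$ commutes with $H_n$, it follows that $Z_bUF_i^k=F_i^kZ_{b'}U$. So $F_i^k\iota'_j(v)$ is an eigenvector of $Z_bU$ for $q^{b'_j}$. Reading off one component by \eqref{eq:left}, we obtain
\[F_i^k\iota'_j(v)=\iota_j(F_i^kv)\quad(j\ne i,i+1),\qquad F_i^k\iota'_i(v)=\iota_{i+1}([k]F_i^{k-1}v).\]
Finally write $\iota'_{i+1}(v)=i'\,v+i\,v'+\dotsb$. Its image under $F_i^k$ has eigenvalue $q^{b_i}$, so the $(i+1)$-st component $q^kF_i^kv+[k]F_i^{k-1}v'$ of this image vanishes. Therefore
\[F_i^k\iota'_{i+1}(v)=\iota_i(F_i^kv')=-\iota_i(q^k[k]^{-1}F_i^{k+1}v).\]
These formulas prove (2), because $V_n=\bigoplus_j\iota'_j(V_{n-1})$.
\end{proof}

For $k\ge0$ define $h_i(w;k)$ recursively. Put $h_i(w;0)=0$. For $k>0$ put $h_i(\varnothing;k)=\infty$ and
\[h_i(j\,w;k)=\begin{cases}k+h_i(w;k+1)&\text{if }j=i,\\h_i(w;k-1)&\text{if }j=i+1,\\h_i(w;k)&\text{otherwise.}\end{cases}\]
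Then $h_i(w;1)=h_i(w)$. The next result diagonalizes all the submodules $F_iV_n$ at once.

\begin{proposition}\label{prop:adapted}
Let $k_1,\dots,k_{r-1}\ge0$. There is a basis $\{f_w\}$ of $V_n$ such that $f_w$ has the same content as $w$, $f_w\equiv g_w\pmod q$, and
\[F_i^{k_i}V_n=\bigoplus_wq^{h_i(w;k_i)}Rf_w\qquad\text{for every }i.\]
\end{proposition}

\begin{proof}
The case $n=0$ is trivial. For $n>0$ choose $b$ with $b_{i+1}-b_i=\max(k_i,1)$. For each letter $j$ define a sequence $k^j$ by
\[k^j_i=0\ \text{ if }k_i=0,\qquad k^j_i=k_i+\delta_{j,i}-\delta_{j,i+1}\ \text{ if }k_i>0.\]
By induction there is a basis $\{f^j_w\}$ of $V_{n-1}$ for $k^j$. Put $f_{jw}=\iota_j(f^j_w)$. These elements form a basis and have the right contents. The congruence follows from Lemmas~\ref{lem:eigen}(1) and~\ref{lem:U}. The formula for $F_i^{k_i}V_n$ is trivial when $k_i=0$, and follows from Lemma~\ref{lem:eigen}(2) when $k_i>0$.
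\end{proof}

\subsection{Identification of the Specht modules}

Let $\lambda$ have $r$ parts. A word $w\in W(\lambda,\mu)$ has $h(w)>0$ exactly when the first $i$ precedes the first $i+1$ for all $i<r$. This says that the first column of its tableau increases strictly. In that case the entries at most $j$ lie in the first $j$ rows. Consequently
\begin{equation}\label{eq:dom}
h(w)>0\ \Longrightarrow\ \mu\le\lambda,\qquad\qquad h(w)>0\text{ and }\mu=\lambda\ \Longrightarrow\ w=1^{\lambda_1}2^{\lambda_2}\dotsm r^{\lambda_r}.
\end{equation}

\begin{lemma}\label{lem:overR}
Over $R$ we have $S_{\lambda;\mu}\simeq\bigoplus_{w\in W(\lambda,\mu)}R/q^{h(w)}R$.
\end{lemma}

\begin{proof}
Let $Q$ be the $H_n$-module $M_\lambda/(M_\lambda\cap\sum_iF_iV_n)$. Proposition~\ref{prop:adapted} with all $k_i=1$ gives $Q=\bigoplus_w(R/q^{h(w)}R)f_w$, the sum being over the words of content $\lambda$. Let $Q'$ be the sum of the terms with $w\in W(\lambda,\mu)$. Let $e_\mu=m_\mu/\prod_j[\mu_j]!$, which is an idempotent. We show that $e_\mu\colon Q'\to e_\mu Q$ is bijective.

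We have $e_\mu\bar T_t=e_\mu$ for $s_t\in\fS_\mu$. By \eqref{eq:g}, the element $e_\mu g_w$ therefore depends only on the $\fS_\mu$-orbit of $w$. Each orbit meets $W(\lambda,\mu)$, so the map is surjective by Nakayama's lemma. For $w\in W(\lambda,\mu)$, \eqref{eq:g} also gives $e_\mu g_w\equiv g_w\pmod q$. Hence our map followed by the projection $Q\to Q'$ is the identity modulo $q$. This endomorphism of the finitely generated module $Q'$ is surjective, hence injective. So $e_\mu Q\simeq Q'$.

By \eqref{eq:dom} we now have $\Hom_{H_n}(M_\nu,Q)=e_\nu Q=0$ for $\nu>\lambda$. Thus every map $M_\nu\to M_\lambda$ with $\nu>\lambda$ lands in $\sum_iF_iV_n$. Conversely, $M_\lambda\cap F_iV_n$ is the image of such a map, for $\nu=(\dots,\lambda_i+1,\lambda_{i+1}-1,\dots)$. Since $\Hom_{H_n}(M_\mu,-)$ is multiplication by $e_\mu$, we conclude that $S_{\lambda;\mu}=e_\mu Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specht}]
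The modules $\Hom_{H_n}(M_\mu,M_\lambda)$ are free on double cosets over every ring, so $S_{\lambda;\mu}$ commutes with base change. We may therefore take $\kk=\ZZ[q]$. Write $S=S_{\lambda;\mu}$, let $S'$ be its $q$-power torsion submodule, and put $P=S/S'$.

The ring $R$ is flat over $\ZZ[q]$. Hence $S'=S'\otimes R$ is the $q$-power torsion submodule of $S\otimes R$. By Lemma~\ref{lem:overR}, $S'$ is the direct sum of the $\ZZ[q]/(q^{h(w)})$ with $h(w)<\infty$, and $P\otimes R$ is free on the remaining words. Also $P[q^{-1}]=S[q^{-1}]$ is free, by the semistandard basis theorem recalled in the introduction. As $R\times\ZZ[q^{\pm1}]$ is faithfully flat over $\ZZ[q]$, the module $P$ is projective. Finitely generated projective $\ZZ[q]$-modules are free~\cite{Seshadri}, so $S\simeq S'\oplus P$ has the stated form.

For $\mu=\lambda$ only $w=1^{\lambda_1}\dotsm r^{\lambda_r}$ contributes, by \eqref{eq:dom}. For this word $h_i(w)=1+2+\dots+\lambda_i$ if $\lambda_i<\lambda_{i+1}$, and $h_i(w)=\infty$ otherwise.
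\end{proof}

\section{Simple modules over the Hecke--Clifford superalgebra}\label{sec:super}

Until the end of \S\ref{sub:quotient} we work over $\ZZ[a,q]$. Lemmas~\ref{lem:span} and~\ref{lem:triangular}, the equality $\cX=\cB+\cN$ in Proposition~\ref{prop:row}, and Theorem~\ref{thm:theta} then hold over every ring by base change.

\subsection{Triangularity}

\begin{lemma}\label{lem:span}
For $l,m\ge1$, the module $\cA((l,\alpha),(m,\beta))$ is spanned by the elements
\[(1_{(l)}\otimes x)(\p\s\otimes1_{\beta-\delta})(1_{(m)}\otimes Y_{\delta,\xi})\gamma_1^\epsilon.\]
Here $\epsilon\in\{0,1\}$, the number $k=|\delta|$ satisfies $m+k\ge l$, and $\p\s\in\cA((l,m+k-l),(m,k))$ passes through $(m+k)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factor}(3), formula \eqref{eq:tau} and Lemma~\ref{lem:ladder}, the module is spanned by the elements $(1\otimes x)(\p\s\otimes1)(1\otimes y)\gamma_1^\epsilon$ with $y$ a basis element. Apply Lemma~\ref{lem:factor}(1) to $y$. The factor $[A',\xi']$ involves only parts on which $\p\s\otimes1$ is the identity, so it can be absorbed into $x$.
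\end{proof}

The displayed element passes through $(m+k,\beta-\delta)$, which strictly dominates $(m,\beta)$ when $k>0$. The elements with $k=0$ exist only for $l\le m$, and they are
\begin{equation}\label{eq:top}
(1_{(l)}\otimes x)(\p\otimes1_\beta)\gamma_1^\epsilon,\qquad x\in\cA(\alpha,(m-l,\beta)),\quad\p\in\cA((l,m-l),(m)).
\end{equation}
So these elements span $S^c_{(m,\beta);(l,\alpha)}$. This gives a short proof of the following result of \cite[\S6.5]{Mori}.

\begin{lemma}\label{lem:triangular}
If $S^c_{\lambda;\mu}\ne0$, then $\mu\le\lambda$.
\end{lemma}

\begin{proof}
Write $\mu=(l,\alpha)$ and $\lambda=(m,\beta)$. We have just seen that $l\le m$. By Lemma~\ref{lem:factor}(2), each element \eqref{eq:top} is a sum of left multiples of elements $(1_{(m)}\otimes x')\gamma_1^\epsilon$, where $x'\in\cA(\alpha-\delta,\beta)$ and $|\delta|=m-l$. Since $1_{(m)}\otimes\cA^{>\beta}\subset\cA^{>\lambda}$, some $S^c_{\beta;\alpha-\delta}$ is non-zero. By induction on $n$ we get $\alpha-\delta\le\beta$; note that deleting zeros can only increase partial sums. Hence $l+\alpha_1+\dots+\alpha_j\le m+\beta_1+\dots+\beta_j$ for all $j$.
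\end{proof}

Let $\succ$ be the lexicographic order. Since $\nu>\lambda$ implies $\nu\succ\lambda$, which implies $\nu\not\le\lambda$, the lemma gives
\begin{equation}\label{eq:lex}
S^c_{\lambda;\lambda}=\cA(\lambda,\lambda)\Big/\sum_{\nu\succ\lambda}\cA(\lambda,\nu)\cA(\nu,\lambda).
\end{equation}

\subsection{Removing the first row}

Fix $1\le m\le n$. Consider the superalgebras
\[\cB=\Gamma_{(m)}\otimes\cA_{n-m}\ \subset\ \cX=\bigoplus_{\alpha,\beta}\cA((m,\alpha),(m,\beta)).\]
Let $\cN\subset\cX$ be the ideal spanned by the products that pass through a composition with first part greater than $m$. The next proposition is the central step.

\begin{proposition}\label{prop:row}
We have $\cX=\cB+\cN$. The intersection $\cB\cap\cN$ is the ideal $\cI$ of $\cB$ generated by
\[q^{\binom m2}(\gamma_1-\gamma_2)1_{(m,m,\kappa)}\qquad\text{and}\qquad q^{\binom k2}1_{(m,k,\kappa)}\quad(k>m),\]
where $\kappa$ runs over all compositions of the appropriate size.
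\end{proposition}

\begin{proof}
For $k\ge0$ let $u_k$ denote any of the elements $\p\s\otimes1_\kappa\in\cA((m,k,\kappa),(m,k,\kappa))$, where $\p\s$ passes through $(m+k)$. Put
\[\cN_k=\sum_\kappa\cB u_k\cB,\qquad\cN^\circ_k=\sum_\kappa(1\otimes\cA_{n-m})\,u_k\,(1\otimes\cA_{n-m}).\]
Then $\cN_0=\cB$, and $\cX=\sum_{k\ge0}\cN_k$ by Lemma~\ref{lem:span}. This proves the first assertion. By \eqref{eq:sp} we have $(\gamma_1+q^m\gamma_2)u_k=u_k(q^k\gamma_1+\gamma_2)$, so
\begin{equation}\label{eq:Nk}
\cN_k=\cN_k^\circ+\cN_k^\circ\gamma_1.
\end{equation}

\emph{Step 1: $\cN=\sum_{k\ge1}\cN_k$.} The inclusion $\supset$ is clear. Conversely, consider a product in $\cX$ passing through $(t,\kappa)$ with $t>m$, and use descending induction on $t$. Apply Lemma~\ref{lem:span} to both factors. Up to terms passing through a larger first part, they are combinations of elements
\[(1_{(m)}\otimes x)(\p\gamma^\epsilon\otimes1_\kappa)\qquad\text{and}\qquad(1_{(t)}\otimes x')(\s\otimes1)\,b\quad(b\in\cB),\]
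respectively. Move $\gamma^\epsilon$ to the left of $\p$ by \eqref{eq:sp}, and move $x'$ there too. The product then lies in $\cN_{t-m}$.

\emph{Step 2: the relations.} Let $k\ge1$, and apply Lemma~\ref{lem:ladder} in $\cA((m,k),(m,k))$. We have $L_0\otimes1=u_k$, $L_k=1$ and $L_f\otimes1\in\cN_{k-f}$. The alternating sum vanishes for $k>m$. For $k=m$ it equals $\tau$, which satisfies $\tau\gamma_1=\gamma_2\tau$ by \eqref{eq:tau}. Hence, modulo $\cN_1+\dots+\cN_{k-1}$,
\begin{align*}
u_k&\equiv(-1)^{k+1}q^{\binom k2}1_{(m,k,\kappa)}&&\text{for }k>m,\\
u_m\gamma_1-\gamma_2u_m&\equiv(-1)^{m+1}q^{\binom m2}(\gamma_1-\gamma_2)1_{(m,m,\kappa)}&&\text{for }k=m.
\end{align*}
These congruences show that $\cI\subset\cN$. With \eqref{eq:Nk} and induction on $k$, they also show that
\[\cN=\cI+\cN',\qquad\text{where }\cN'=\cN_1+\dots+\cN_{m-1}+\cN_m^\circ.\]
In particular $\cX=\cB+\cN'$. It remains to prove that this sum is direct.

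\emph{Step 3: counting ranks.} Fix $\alpha$ and $\beta$, and consider only the components in $\cA((m,\alpha),(m,\beta))$. Put
\[\rho_k=\sum_{\delta,\xi}\operatorname{rank}\cA(\alpha,(k,\beta-\delta)),\]
where $(\delta,\xi)$ runs over the labels of the elements $Y_{\delta,\xi}$ for $\beta$ with $|\delta|=k$. As in the proof of Lemma~\ref{lem:span}, $\cN_k^\circ$ is spanned by the $\rho_k$ elements $(1\otimes x)u_k(1\otimes Y_{\delta,\xi})$ with $x$ a basis element. By \eqref{eq:Nk}, $\cB$ is spanned by $2\rho_0$ elements, and $\cN'$ by $2\rho_1+\dots+2\rho_{m-1}+\rho_m$ elements.

Now sort the basis of $\cA((m,\alpha),(m,\beta))$ in Proposition~\ref{prop:basis} by the entry $A_{11}=m-k$. The rest of the first column gives a pair $(\delta,\xi)$, and the other columns give a basis element of $\cA(\alpha,(k,\beta-\delta))$. The entry $A_{11}$ carries $1$ or $\gamma$ if $k<m$, and only $1$ if $k=m$. So the rank is $2\rho_0+\dots+2\rho_{m-1}+\rho_m$. Our spanning set has exactly this size, and is therefore a basis. Thus $\cB\cap\cN'=0$ and $\cB\cap\cN=\cI$.
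\end{proof}

\subsection{The quotient superalgebras}\label{sub:quotient}

\begin{theorem}\label{thm:theta}
For every composition $\lambda$, the natural map $\Gamma_\lambda\to S^c_{\lambda;\lambda}$ is surjective with kernel $\Theta_\lambda$.
\end{theorem}

\begin{proof}
If $\lambda$ has one part this is Proposition~\ref{prop:basis}. Otherwise write $\lambda=(m,\beta)$ and use induction on the number of parts. We have $\nu\succ\lambda$ exactly when $\nu_1>m$, or $\nu=(m,\nu')$ with $\nu'\succ\beta$. By \eqref{eq:lex} and the isomorphism $\cX/\cN\simeq\cB/\cI$,
\[S^c_{\lambda;\lambda}\simeq G/I,\qquad G=\Gamma_{(m)}\otimes S^c_{\beta;\beta}=\Gamma_{(m)}\otimes(\Gamma_\beta/\Theta_\beta),\]
where $I$ is the image of $1_\lambda\cI1_\lambda$. This ideal is generated by the elements
\begin{equation}\label{eq:gens}
q^{\binom k2}(1\otimes xy)\quad(k>m),\qquad q^{\binom m2}(1\otimes x)(\gamma_1-\gamma_2)(1\otimes y)\quad(k=m),
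\end{equation}
with $x\in\cA(\beta,(k,\kappa))$ and $y\in\cA((k,\kappa),\beta)$. They vanish in $G$ when $k>\lambda_2$.

Let $I'\subset G$ be the ideal generated by the generators of $\Theta_\lambda$ with $i=1$. We must show that $I=I'$. Both are zero if $\lambda_2<m$, so assume $\lambda_2\ge m$.

The elements of the first kind in \eqref{eq:gens} vanish if $\lambda_2=m$, and are multiples of $q^{\binom{m+1}2}$ in any case. So they lie in $I'$. For the second kind, \eqref{eq:top} allows us to assume that
\[1\otimes y=y_0\gamma_2^\epsilon,\qquad y_0=(1_{(m,m)}\otimes x')(1_{(m)}\otimes\p\otimes1),\]
with $x'$ homogeneous and $\p\in\cA((m,\lambda_2-m),(\lambda_2))$. By \eqref{eq:sp},
\begin{equation}\label{eq:commute}
(\gamma_1-\gamma_2)y_0=\pm y_0(\gamma_1-\gamma_2)+q^my_1
\end{equation}
for some $y_1\in\cB$, and $y_1=0$ if $\lambda_2=m$. Since $\binom m2+m=\binom{m+1}2$, this proves $I\subset I'$.

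If $\lambda_2=m$, the reverse inclusion follows by taking $x=y=1_\beta$. Suppose $\lambda_2>m$. Take $x=\s\otimes1$ and $y=\p\otimes1$, where the part $\lambda_2$ is split into $(k,\lambda_2-k)$. Then $q^{\binom k2}\qbinom{\lambda_2}k\in I$ for $m<k\le\lambda_2$. The case $k=\lambda_2$ shows that $q$ is nilpotent modulo $I$. The $q$-binomial coefficients have constant term $1$, so they are invertible modulo $I$. The case $k=m+1$ now gives $q^{\binom{m+1}2}\in I$. Finally the case $k=m$ and \eqref{eq:commute} give $q^{\binom m2}\qbinom{\lambda_2}m(\gamma_1-\gamma_2)\in I$. Hence $I'\subset I$.
\end{proof}

\subsection{The queer $q$-Schur superalgebra}

From now on $\kk$, $a$ and $q$ are arbitrary. Recall the following fact about an even idempotent $e$ of a superalgebra $A$ (\cite[\S6.2]{Green}, \cite[\S3.3]{Mori}). The map $L\mapsto eL$ is a bijection from the simple $A$-modules with $eL\ne0$ onto $\Irr(eAe)$. Its inverse sends $E$ to the image of $Ae\otimes_{eAe}E\to\Hom_{eAe}(eA,E)$.

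Given a simple $\cA_n$-module $L$, let $\lambda$ be lexicographically largest with $1_\lambda L\ne0$, and put $E=1_\lambda L$. Apply the fact above to the quotient of $\cA_n$ by the $1_\nu$ with $\nu\succ\lambda$. By \eqref{eq:lex} and Theorem~\ref{thm:theta}, the map $L\mapsto(\lambda,E)$ is a bijection
\[\Irr(\cA_n)\onetoone\bigsqcup_\lambda\Irr(\Gamma_\lambda/\Theta_\lambda).\]
We write $L=L(\lambda,E)$.

\begin{theorem}\label{thm:schur}
For all $\kk$, $a$ and $q$ there is a bijection
\[\Irr(\cS^c_{r,n})\onetoone\bigsqcup_\lambda\Irr(\Gamma_\lambda/\Theta_\lambda),\]
where $\lambda$ runs over the compositions of $n$ with at most $r$ parts.
\end{theorem}

\begin{proof}
Let $e$ be the sum of the $1_\mu$ over the compositions with at most $r$ parts. Then $\cS^c_{r,n}$ is Morita equivalent to $e\cA_ne$, since it differs only by repetitions of these idempotents. If $1_\mu L(\lambda,E)=\cA(\mu,\lambda)E$ is non-zero, then $\mu\le\lambda$ by Lemma~\ref{lem:triangular}. So $\mu$ has at least as many parts as $\lambda$. Hence $eL(\lambda,E)\ne0$ exactly when $\lambda$ has at most $r$ parts.
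\end{proof}

\subsection{The trace ideals}

Let $J_\lambda\subset S^c_{\lambda;\lambda}$ be the ideal spanned by the products that pass through $(1^n)$. For $q\ne0$ the next proof follows the plan of \cite[\S5.9, \S6.9]{Mori}, from which the matrix $B$ is taken.

\begin{proposition}\label{prop:trace}
For $E\in\Irr(\Gamma_\lambda/\Theta_\lambda)$ we have $J_\lambda E\ne0$ if and only if $\fd_\lambda E\ne0$.
\end{proposition}

\begin{proof}
Since $E$ is finitely generated over $\kk$, there is a maximal ideal $\mathfrak m$ with $\mathfrak mE\ne E$, and then $\mathfrak mE=0$. So we may assume that $\kk$ is a field. If $q=0$, then every $q$-factorial is $1$. In this case $\fd_\lambda=\kk$, and $J_\lambda$ contains $\prod_i[\lambda_i]!=1$.

Suppose $q\ne0$. Then $\lambda=(m,\beta)$ is a partition, because $\Theta_\lambda\ne\Gamma_\lambda$. Let $r$ be its number of parts. Put $D_k=K_k+K_{k-1}\gamma\subset\Gamma_{(k)}$. Define linear maps $\phi_i\colon\Gamma_{(\ell_i)}\to\Gamma_\lambda$ by $\phi_i(1)=1$ and, when $\ell_i>0$, by
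\[\phi_i(\gamma)=\theta_i=\gamma_i-q^{\ell_i}\gamma_{i+1}\qquad(\gamma_{r+1}=0).\]
For $\tau(z)\in\cA((m,\lambda_2),(m,\lambda_2))$, Lemma~\ref{lem:ladder} and \eqref{eq:tau} give
\begin{equation}\label{eq:phi}
\tau(z)\otimes1=(-1)^{\lambda_2}q^{\binom{\lambda_2}2}\phi_1(z)\qquad\text{in }S^c_{\lambda;\lambda}.
\end{equation}

\emph{Step 1.} If the $i$-th factor of $\fd_\lambda$ is non-zero, there is $z_i\in D_{\ell_i}\cap\{1,\gamma\}$ with $\phi_i(z_i)$ invertible. If it is zero, then $\phi_i(D_{\ell_i})E=0$.

This is clear unless $K_{\ell_i}=0\ne K_{\ell_i-1}$. In that case $a\qq{\ell_i}=0$ by Lemma~\ref{lem:gamma}. Hence $a\qq{\lambda_i}=q^{2\ell_i}a\qq{\lambda_{i+1}}$ and $\theta_i^2=2a\qq{\lambda_i}$. If this scalar is non-zero, take $z_i=\gamma$. If it is zero, then $\theta_i$ anticommutes with all generators of $\Gamma_\lambda$. It then generates a nilpotent ideal, and so kills $E$.

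\emph{Step 2.} The ideal $J_\lambda$ is spanned by the $[A,\xi]$ with $\xi\in\bigotimes_{i,j}D_{A_{ij}}$.

In this step products are taken in $H^c_n$, so that $J_\lambda$ is the image of $m_\lambda H^c_nm_\lambda$. Let $H_\lambda$ be the parabolic subalgebra of $H_n$, and let $d_A$ be the block permutation defining $\sigma_A$. Since $H_\lambda C_n=C_nH_\lambda$, we have $H^c_n=\sum_AH_\lambda T_{d_A}C_nH_\lambda$. Let $\nu$ list the entries of $A$ by rows. For $c\in C_n$ we have $m_\lambda T_{d_A}c\,m_\lambda=[A,m_\nu c\,m_\nu]$, and $m_\nu C_nm_\nu=\bigotimes_{i,j}D_{A_{ij}}$ by Lemma~\ref{lem:gamma}.

\emph{Step 3.} For each $i$, the ideal generated by $\phi_i(D_{\ell_i})$ contains $J_\lambda$.

Every element of $\cA(\lambda,(1^n))=m_\lambda H^c_n$ passes through $(m,1^{n-m})$. As $\cX=\cB+\cN$, it follows that $J_\lambda$ lies in the image of $\Gamma_{(m)}\otimes J_\beta$. By induction on $r$ it is enough to treat $i=1$. Take an element from Step~2 with $A_{11}=m-k$. By Lemma~\ref{lem:factor}(3) we may write it as
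\[(1\otimes x)(\tau(z)\otimes1_\kappa)(1\otimes y),\qquad z\in D_{m-k},\quad y\in\cA((k,\kappa),\beta).\]
If $k>\lambda_2$ it vanishes by \eqref{eq:lex}. If $k<\lambda_2$, then $z\in K_{\ell_1}\Gamma_{(m-k)}$ by Lemma~\ref{lem:gamma}, which suffices. If $k=\lambda_2=0$ the element is a multiple of $\phi_1(z)$. If $k=\lambda_2>0$, then by \eqref{eq:top} we may assume $1\otimes y=(1_{(m,k)}\otimes x')\gamma_2^\epsilon$. Move $x'$ to the left of $\tau(z)$ and apply \eqref{eq:phi}.

Steps 1 and 3 show that $\fd_\lambda=0$ implies $J_\lambda E=0$.

\emph{Step 4.} If $\fd_\lambda\ne0$, then $J_\lambda$ contains a unit.

Choose $z_1,\dots,z_r$ as in Step~1. The sequence $\ell=(\ell_1,\dots,\ell_r)$ has sum $m$, and $\lambda-\ell=\beta$. So $x_\lambda=X_{\ell,z_1\otimes\dots\otimes z_r}$ lies in $\cA(\lambda,\lambda)$. The first column of its matrix is $(\ell_1,\lambda_2,0,\dots)$, and the other columns form the matrix of $x_\beta$. By Lemma~\ref{lem:factor}(1),
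\[x_\lambda=\pm(1\otimes x_\beta)(\tau(z_1)\otimes1).\]
By \eqref{eq:phi} and induction on $r$, the element $x_\lambda$ is a unit of $S^c_{\lambda;\lambda}$.

Now let $B_{ij}=\ell_{i+j-1}$ for $i+j-1\le r$, and let the other entries be zero. The row sums and column sums of $B$ are $\lambda$. Let $y_\lambda$ be the basis element with matrix $B$ and with $z_{i+j-1}$ on the entry $(i,j)$. It lies in $J_\lambda$ by Step~2. Lemma~\ref{lem:factor}(2) gives $y_\lambda=\pm x_\lambda(1\otimes y_\beta)$, so $y_\lambda$ is a unit by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:theta}. The simple modules of $H^c_n=1_{(1^n)}\cA_n1_{(1^n)}$ are the non-zero modules $1_{(1^n)}L$ with $L=L(\lambda,E)$, and each occurs once. Since $L=\cA_nE$ is simple, $1_{(1^n)}L\ne0$ holds exactly when $1_\lambda\cA_n1_{(1^n)}\cA_nE=J_\lambda E$ is non-zero. Now apply Proposition~\ref{prop:trace}.
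\end{proof}

We finish by listing the labels over a field. For a general ring one takes the union of these lists over its residue fields at maximal ideals.

\begin{corollary}
Let $\kk$ be a field. Then $\Irr(H^c_n)/\Pi$ is in bijection with the compositions $\lambda$ of $n$ such that
\begin{enumerate}
\item $q=0$ or $\lambda$ is a partition;
\item $2a\,q^{\binom{\lambda_i}2}\qq{\lambda_i}=0$ whenever $\lambda_i\le\lambda_{i+1}$;
\item $\fd_\lambda\ne0$.
\end{enumerate}
The same holds for $\cS^c_{r,n}$ if \textup{(3)} is replaced by the condition that $\lambda$ has at most $r$ parts.
\end{corollary}

\begin{proof}
Over a field $\Gamma_\lambda$ has one simple module up to $\Pi$ \cite[\S6.1]{Mori}. It thus suffices to show that (1) and (2) together are equivalent to $\Theta_\lambda\ne\Gamma_\lambda$. Condition (1) says that the scalar generators of $\Theta_\lambda$ vanish. Given (1), the inequality $\lambda_i\le\lambda_{i+1}$ implies $\qq{\lambda_i}=\qq{\lambda_{i+1}}$, so $(\gamma_i-\gamma_{i+1})^2=2a\qq{\lambda_i}$. As in Step~1 above, $\gamma_i-\gamma_{i+1}$ is a unit if this scalar is non-zero, and generates a nilpotent ideal otherwise.
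\end{proof}

For $q\ne0$ these are the lists of \cite[\S6.8, \S6.9]{Mori}. For $q=0$ only condition (2) remains, and it concerns only the parts equal to $1$.

\begin{corollary}
Let $\kk$ be a field and $q=0$. If $2a\ne0$, then $\Irr(H^c_n)/\Pi$ is labelled by the compositions of $n$ in which every part except possibly the last is at least $2$. If $2a=0$, it is labelled by all compositions of $n$. In both cases $\Irr(\cS^c_{r,n})/\Pi$ is labelled by those among them with at most $r$ parts. \qed
\end{corollary}

For $H^c_n$, the first list agrees with \cite{BHT} over the complex numbers. The second also follows from \cite{Norton} and the reduction to $H_n$ for $2a=0$ observed in \cite[\S6.2]{Mori}.

\begin{thebibliography}{99}

\bibitem{AS} T.~Arakawa, T.~Suzuki, Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra, J. Algebra 209 (1998) 288--304.

\bibitem{BBSSZ} C.~Berg, N.~Bergeron, F.~Saliola, L.~Serrano, M.~Zabrocki, Indecomposable modules for the dual immaculate basis of quasi-symmetric functions, Proc. Amer. Math. Soc. 143 (2015) 991--1000.

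\bibitem{BHT} N.~Bergeron, F.~Hivert, J.-Y.~Thibon, The peak algebra and the Hecke--Clifford algebras at $q=0$, J. Combin. Theory Ser. A 107 (2004) 1--19.

\bibitem{BDK} G.C.~Brown, N.J.~Davidson, J.R.~Kujawa, Quantum webs of type Q, arXiv:2001.00663.

\bibitem{BK01} J.~Brundan, A.~Kleshchev, Hecke--Clifford superalgebras, crystals of type $A^{(2)}_{2l}$ and modular branching rules for $\widehat S_n$, Represent. Theory 5 (2001) 317--403.

\bibitem{BK02} J.~Brundan, A.~Kleshchev, Projective representations of symmetric groups via Sergeev duality, Math. Z. 239 (2002) 27--68.

\bibitem{CKM} S.~Cautis, J.~Kamnitzer, S.~Morrison, Webs and quantum skew Howe duality, Math. Ann. 360 (2014) 351--390.

\bibitem{ChenWan} M.~Chen, J.~Wan, Representations of Hecke--Clifford superalgebras at roots of unity, arXiv:2605.11778.

\bibitem{DuWan} J.~Du, J.~Wan, The queer $q$-Schur superalgebra, J. Aust. Math. Soc. 105 (2018) 316--346.

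\bibitem{EV} P.~Etingof, A.~Varchenko, Dynamical Weyl groups and applications, Adv. Math. 167 (2002) 74--127.

\bibitem{GL} J.J.~Graham, G.I.~Lehrer, Cellular algebras, Invent. Math. 123 (1996) 1--34.

\bibitem{Green} J.A.~Green, Polynomial representations of $GL_n$, Lecture Notes in Mathematics 830, Springer, 1980.

\bibitem{LiShi} S.~Li, L.~Shi, On the generalized graded cellular bases for cyclotomic quiver Hecke--Clifford superalgebras, arXiv:2604.04058.

\bibitem{Li} Y.~Li, Representation theory of $0$-Hecke--Clifford algebras, arXiv:1504.04922.

\bibitem{Mori} M.~Mori, A cellular approach to the Hecke--Clifford superalgebra, arXiv:1401.1722.

\bibitem{Murphy} G.E.~Murphy, The representations of Hecke algebras of type $A_n$, J. Algebra 173 (1995) 97--121.

\bibitem{Norton} P.N.~Norton, $0$-Hecke algebras, J. Austral. Math. Soc. Ser. A 27 (1979) 337--357.

\bibitem{Olshanski} G.I.~Olshanski, Quantized universal enveloping superalgebra of type $Q$ and a super-extension of the Hecke algebra, Lett. Math. Phys. 24 (1992) 93--102.

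\bibitem{Searles} D.~Searles, Diagram supermodules for $0$-Hecke--Clifford algebras, arXiv:2202.12022.

\bibitem{Seshadri} C.S.~Seshadri, Triviality of vector bundles over the affine space $K^2$, Proc. Nat. Acad. Sci. U.S.A. 44 (1958) 456--458.

\bibitem{Tsuchioka} S.~Tsuchioka, Hecke--Clifford superalgebras and crystals of type $D^{(2)}_l$, Publ. Res. Inst. Math. Sci. 46 (2010) 423--471.

\end{thebibliography}

\end{document}
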